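\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{^{\top}}
\newcommand{\bl}{\boldsymbol{\lambda}_k}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\title{The Sharp Rate of Bootstrap Approximation for\\ Eigenvalues in High-Dimensional PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately the nonparametric bootstrap approximates the joint distribution of the leading eigenvalues of a sample covariance matrix. Yao and Lopes bounded the Kolmogorov distance by $r/\sqrt n$, up to logarithmic factors, where $n$ is the sample size and $r$ is the effective rank of the population covariance matrix. Under their assumptions, we improve this rate to $n^{-1/2}+r^2/n^{3/2}$. The logarithmic factors disappear from the expected error when a fixed number of moments and a kurtosis parameter are bounded. For Gaussian data, we prove a matching lower bound for every covariance matrix with separated leading eigenvalues, whatever the dimension and effective rank. In that case, the bootstrap has the parametric rate if and only if $r=O(\sqrt n)$, and it is consistent if and only if $r=o(n^{3/4})$.
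\end{abstract}

\section{Introduction}

Resampling is a standard way to attach error bars to the eigenvalues computed in principal components analysis (PCA). Its validity in a fixed dimension is classical \cite{BS85,ET91}, and it can break down when the dimension is comparable to the sample size \cite{EP19}. Between these extremes, Yao and Lopes \cite{YL23} showed that the error is controlled by the effective rank, irrespective of the ambient dimension. Their bound is informative when the effective rank is of smaller order than $\sqrt n$.

That is also the range in which the bias of a leading sample eigenvalue is negligible compared with its standard deviation. However, the bootstrap does not need the bias to be negligible. It only needs to estimate the bias well. This paper finds out how long it continues to do so, and what the resulting error is.

\subsection{Contributions}
Let $X_1,\dots,X_n\in\R^p$ be centered and i.i.d., with covariance matrix $\Sigma$, and let $X_1^\star,\dots,X_n^\star$ be drawn from them with replacement. Put $\hat\Sigma=\frac1n\sum_iX_iX_i\T$ and $\hat\Sigma^\star=\frac1n\sum_iX_i^\star X_i^{\star\top}$. For a fixed $k<p$, let $\bl(A)=(\lambda_1(A),\dots,\lambda_k(A))$ list the $k$ largest eigenvalues of a symmetric matrix in decreasing order. The object of study is
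\[
\Delta_n=\sup_{t\in\R^k}\big|\P(W\le t)-\P(W^\star\le t\mid X)\big|,
\]
where the inequalities are entrywise, $X$ denotes the whole sample, and
\[
W=\sqrt n\big(\bl(\hat\Sigma)-\bl(\Sigma)\big),\qquad W^\star=\sqrt n\big(\bl(\hat\Sigma^\star)-\bl(\hat\Sigma)\big).
\]
In terms of the effective rank $r=\tr(\Sigma)/\lambda_1(\Sigma)$, the main theorem of \cite{YL23} gives $\Delta_n\le C_nr/\sqrt n$ with high probability, where $C_n$ is polylogarithmic for light-tailed data. Theorem~\ref{thm:upper} replaces this with
\begin{equation}\label{eq:informal}
\Delta_n\le C_n\Big(\frac1{\sqrt n}+\frac{r^2}{n^{3/2}}\Big).
\end{equation}
The gain is a factor of order $\min\{r,n/r\}$. For the expected error, $C_n$ can be taken to be a constant under finite moment conditions.

Theorem~\ref{thm:exp} accounts for the second term in \eqref{eq:informal}. Both $W$ and $W^\star$ have means of order up to $r/\sqrt n$, but these cancel, and what remains is an explicit shift of order at most $r^2/n^{3/2}$. Theorem~\ref{thm:lower} shows that neither term can be improved. For every Gaussian model satisfying our assumption,
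\[
\E\Delta_n\asymp\min\Big\{1,\ \frac1{\sqrt n}+\frac{r^2}{n^{3/2}}\Big\}.
\]

Accounting for the bias does not by itself give the parametric rate. The eigenvalues also contain a degenerate $U$-statistic, whose standard deviation can be of order $\sqrt{r/n}$. We prove a Berry--Esseen bound (Lemma~\ref{lem:BE}) in which such a term contributes only through the square of this quantity.

\subsection{Related work}
Our model and problem are those of \cite{YL23}, which built on the asymptotic results of El Karoui and Purdom \cite{EP19}. The other closely related paper is that of Yu, Zhao and Zhou \cite{YZZ}, who derive limit laws, without rates, for bootstrapped eigenvalues in factor models with independent innovations and diverging spikes. They obtain consistency when $r=o(\sqrt n)$. Their expansions contain a term of order $r^2/n^{3/2}$, so the scale $n^{3/4}$ already occurs in their work. Their Corollary~1, as stated in their main text, asserts that the bootstrap fails when $\sqrt n\ll r\ll n^{3/4}$, which conflicts with Theorem~\ref{thm:upper}. The difference is that their bootstrap limit has no mean of order $r/\sqrt n$, whereas the exact identity \eqref{eq:exactmean} below exhibits one. The arXiv version of \cite{YZZ} is accompanied by errata, which we have not examined and which may address this point. We therefore claim no priority for the asymptotic threshold within their model.

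The first-order bias of sample eigenvalues goes back to Lawley \cite{Law56}; see \cite{CHP20,DLH26} for high-dimensional versions. Other resampling schemes, designed for dimensions proportional to $n$, are studied in \cite{DR24,DL25,DHX26}, and dimension-free bootstrap bounds for spectral projectors are given in \cite{JW24}. The general Berry--Esseen bounds of \cite{CS07,SZ22} are linear in the size of the nonlinear part of a statistic, which is not enough here. Our proof of Lemma~\ref{lem:BE} follows G\"otze's version of Stein's method \cite{Got91}. It also borrows from Schulte and Yukich \cite{SY19} the idea of bounding moments of the derivatives of the Stein solution by the distance being estimated.

\medskip\noindent\textbf{Notation.}
We write $|x|$ for the Euclidean norm, $\|A\|_\op$ for the operator norm, and $\|Y\|_q=(\E|Y|^q)^{1/q}$. The eigenvalues of $\Sigma$ are $\lambda_1\ge\dots\ge\lambda_p$, with orthonormal eigenvectors $u_1,\dots,u_p$. Since $\Delta_n$ is scale invariant, we take $\lambda_1=1$ throughout. The relation $a_n\lesssim b_n$ means that $a_n\le cb_n$ for all large $n$, with $c$ free of $n$, and $\asymp$ means that this holds in both directions.

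\section{Main results}\label{sec:main}
The dimension and the distribution of the data may vary with $n$ in any way, while $k$ is fixed. The following is Assumption~1 of \cite{YL23}.

\begin{assumption}[Data-generating model]\label{A}
There is a constant $c_0\in(0,1]$, free of $n$, for which the following hold.
\begin{enumerate}
\item[(a)] $X_i=\Sigma^{1/2}Z_i$, where the $Z_i$ are i.i.d.\ with $\E Z_1=0$ and $\E[Z_1Z_1\T]=I_p$.
\item[(b)] $\lambda_j-\lambda_{j+1}\ge c_0$ for $j=1,\dots,k$.
\item[(c)] The covariance matrix $\Gamma$ of $(\ip{u_j}{Z_1}^2)_{j\le k}$ satisfies $\lambda_k(\Gamma)\ge c_0$.
\end{enumerate}
\end{assumption}

The entries of $Z_1$ need not be independent. The bounds involve the moment parameter of \cite{YL23} and a kurtosis parameter, both of which are at least 1:
\[
\beta_q=\max_{j\le p}\big\|\ip{u_j}{Z_1}^2\big\|_q,\qquad
\kappa=\max_{j\le k}\big\|\E[\ip{u_j}{Z_1}^2X_1X_1\T]\big\|_\op .
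\]

\noindent\textbf{Bootstrap approximation.} Our main result controls all moments of the error.

\begin{theorem}\label{thm:upper}
Suppose that Assumption~\ref{A} holds. There are an absolute constant $m\ge2$ and a constant $c$ depending only on $(k,c_0)$ such that, for all $n\geq3$ and $q\ge1$,
\[
\|\Delta_n\|_q\le(c\,q\,\kappa\,\beta_{mq})^m\Big(\frac1{\sqrt n}+\frac{r^2}{n^{3/2}}\Big).
\]
The bound remains true if the supremum defining $\Delta_n$ is taken over all convex Borel subsets of $\R^k$. In particular:
\begin{enumerate}
\item[(i)] If $\kappa\lesssim1$ and $\beta_m\lesssim1$, then $\E\Delta_n\lesssim n^{-1/2}+r^2/n^{3/2}$.
\item[(ii)] With no condition on $\kappa$, it holds with probability at least $1-1/n$ that
\[
\Delta_n\le\big(c\log(n)\,\beta_{15\log n}^3\big)^m\Big(\frac1{\sqrt n}+\frac{r^2}{n^{3/2}}\Big).
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
Part (ii) uses no hypothesis or moment beyond those in \cite[Theorem~1]{YL23}. We have not optimized $m$, so the earlier bound can still be smaller by logarithmic factors when $r$ itself is polylogarithmic. For part (i), note that $\kappa\le\sup_{|x|=1}\E\ip{x}{Z_1}^4$. Its conditions therefore hold in both of the model classes treated in \cite{YL23}: when $Z_1$ has independent entries with bounded moments of order $2m$, and when $Z_1$ is spherically symmetric with $\beta_m\lesssim1$.

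As an example, let $\lambda_j=j^{-\gamma}$ and $p\asymp n$. The bound in \cite{YL23} gives consistency for $\gamma>1/2$ and a nearly parametric rate for $\gamma\ge1$. Part (i) gives consistency for $\gamma>1/4$ and exactly the parametric rate for $\gamma\ge1/2$.

\medskip\noindent\textbf{The leading error term.}
For $j\le k$, define
\[
R_j=\sum_{l\ne j}\frac{u_lu_l\T}{\lambda_j-\lambda_l},\qquad \tau_j=\tr(R_j\Sigma)=\sum_{l\ne j}\frac{\lambda_l}{\lambda_j-\lambda_l},
\]
and note that $r-1\le\tau_1\le r/c_0$. Let $A_i=X_iX_i\T-\Sigma$. Dropping the index $j$ from $u_j$ and $R_j$, put
\begin{align*}
\Psi(A,B,C,D)&=u\T ARBRCRDu-(u\T ARBu)(u\T CR^2Du),\\
\Theta_{3,j}&=\E[u\T A_1RA_1RA_1u],\\
\Theta_{4,j}&=\E[\Psi(A_1,A_1,A_2,A_2)+\Psi(A_1,A_2,A_1,A_2)+\Psi(A_1,A_2,A_2,A_1)].
\end{align*}
Define $\delta\in\R^k$ by $\delta_j=n^{-3/2}(3\Theta_{3,j}+2\Theta_{4,j})$. Finally, let $\zeta\sim N(0,\Lambda_k\Gamma\Lambda_k)$ with $\Lambda_k=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$, and set
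\begin{equation}\label{eq:eps}
\epsilon=\frac1{\sqrt n}+\frac rn+n^{-1/20}\frac{r^2}{n^{3/2}}.
\end{equation}

\begin{theorem}\label{thm:exp}
Suppose that Assumption~\ref{A} holds and $r\le n^{4/5}$. With $m$ and $c$ as in Theorem~\ref{thm:upper}, for all $q\ge1$,
\[
\Big\|\Delta_n-\sup_{t\in\R^k}\big|\P(\zeta\le t)-\P(\zeta+\delta\le t)\big|\Big\|_q\le(c\,q\,\kappa\,\beta_{mq})^m\epsilon .
\]
\end{theorem}

When $r/\sqrt n\to\infty$, we have $\epsilon=o(r^2/n^{3/2})$. The next result shows that $\delta$ has the full order $r^2/n^{3/2}$ when the entries of $Z_1$ are independent.

\begin{proposition}[Mar\v cenko--Pastur case]\label{prop:MP}
Suppose that Assumption~\ref{A} holds and that $Z_1$ has independent entries with bounded eighth moments. Then, for $j\le k$ and any value of $r$,
\[
\Theta_{3,j}=\lambda_j\tau_j^2+O(r^{3/2}),\qquad \Theta_{4,j}=-\lambda_j\tau_j^2+O(r^{3/2}).
\]
Hence $\delta_j=n^{-3/2}(\lambda_j\tau_j^2+O(r^{3/2}))$.
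\end{proposition}

\noindent\textbf{Optimality.} For Gaussian data, the rate is exact over the whole range of $r$.

\begin{theorem}\label{thm:lower}
Suppose that $X_1\sim N(0,\Sigma)$ and that Assumption~\ref{A}(b) holds. Then
\[
\E\Delta_n\asymp\min\Big\{1,\ \frac1{\sqrt n}+\frac{r^2}{n^{3/2}}\Big\}.
\]
Thus $\Delta_n\to0$ in probability if and only if $r=o(n^{3/4})$. If $r/n^{3/4}\to\infty$, then $\Delta_n\to1$ in probability.
\end{theorem}

\noindent\textbf{Remarks.}
Theorem~\ref{thm:exp} and Proposition~\ref{prop:MP} also describe the transition. For Gaussian data with $k=1$ and $\tau_1/n^{3/4}\to s<\infty$, they give $\Delta_n\to2\Phi(s^2/\sqrt8)-1$ in probability, where $\Phi$ is the standard normal distribution function. For non-Gaussian independent entries with bounded moments of order $8\vee2m$, our proof gives the lower bound in the range $c_1\sqrt n\le r\le n^{0.77}$, with $c_1$ a large constant. We do not treat the transformed statistics of \cite[Theorem~2]{YL23}, and we do not decide whether the condition on $\kappa$ can be dropped from Theorem~\ref{thm:upper}(i).

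\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\noindent\textbf{Organization.}
Section~\ref{S:MP} proves Proposition~\ref{prop:MP}. Section~\ref{S:GB} gives normal approximations for $W$ and $W^\star$, from which Theorems~\ref{thm:upper} and~\ref{thm:exp} follow in Section~\ref{S:upper}. Section~\ref{S:lower} proves Theorem~\ref{thm:lower}. Technical lemmas and background results are in Sections~\ref{S:tech} and~\ref{S:back}.

\medskip\noindent\textbf{Conventions.}
Put $\rho=r/n$, so that $\epsilon=n^{-1/2}+\rho+n^{9/20}\rho^2$. The constant $c$ may change from line to line and, unless stated otherwise, depends only on $(k,c_0)$. For a random variable or vector $Y$ and a number $\theta>0$, we write $Y\prec\theta$, or $Y=O_\prec(\theta)$, if there is an absolute constant $m$ such that
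\[
\|Y\|_q\le(c\,q\,\kappa\,\beta_{mq})^m\,\theta\qquad\text{for all }q\ge1.
\]
No logarithm or power of $n$ is hidden in this notation. By the inequalities of Minkowski, H\"older and Jensen, the relation is preserved by sums, products, fixed positive powers, and conditional $L_s$ norms for fixed $s$. If $Y_1,\dots,Y_n\prec\theta$ with the same constants, then their average is $\prec\theta$, and $\max_i|Y_i|\prec n^\eta\theta$ for any absolute constant $\eta>0$. (For the last claim, use the $L_{q/\eta}$ norm.) These rules are applied a fixed number of times, so $m$ remains absolute.

\medskip\noindent\textbf{Notation.}
We usually fix $j\le k$ and omit it from $\lambda,u,R,\tau,\Theta_3,\Theta_4$. Let
\[
\xi(x)=\ip ux,\quad Q(x)=x\T Rx,\quad \xi_i=\xi(X_i),\quad Q_i=Q(X_i),\quad y_i=RA_iu=\xi_iRX_i .
\]
We have $Ru=R\Sigma u=0$, $\|R\|_\op\le1/c_0$ and $\E y_i=0$. Also, $\xi_i\prec1$ and $|X_i|^2=\sum_l\lambda_l\ip{u_l}{Z_i}^2\prec r$. For a symmetric matrix $H$, define
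\[
a(H)=u\T Hu,\quad v(H)=RHu,\quad b(H)=u\T HRHu,\quad
\Rem(H)=\lambda_j(\Sigma+H)-\lambda-a(H)-b(H).
\]
Since $b=v\T(\lambda I-\Sigma)v$, we have $|b|\le|v|^2$.

For weights $w\in[0,\infty)^n$, let $\ol{w^s}=\frac1n\sum_iw_i^s$ and
\[
H(w)=\frac1n\sum_{i=1}^nw_iX_iX_i\T-\Sigma .
\]
Random weights are \emph{admissible} if they are independent of the data, $w_i\prec1$ uniformly in $i$, and $\ol w-1\prec n^{-1/2}$. The all-ones vector $\mathbf 1$ is admissible, and so are the multinomial counts from $n$ or $n-1$ bootstrap draws. Setting one entry to zero preserves admissibility. For the counts from $n$ draws, the joint factorial moments of any fixed order equal $1+O(1/n)$. It follows that
\begin{equation}\label{eq:multi}
\|\ol{w^s}-B_s\|_2=O(n^{-1/2})\quad\text{and}\quad\E\,\ol{w^s}=B_s+O(1/n),\qquad (B_2,B_3,B_4)=(2,5,15).
\end{equation}
Finally, $P$ is the law of $X_1$, $P_n$ is the empirical distribution, and $d(\cdot,\cdot)$ is the largest discrepancy between two laws on $\R^k$ over convex Borel sets.

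\section{Proof of Proposition~\ref{prop:MP}}\label{S:MP}
Here constants may also depend on the eighth moments. Let $N=X_1\T RX_2$ and $N'=X_1\T R^2X_2$. Rosenthal's inequality gives $\|\ip{X_1}x\|_8\lesssim|x|$, and hence $\|N\|_8+\|N'\|_8\lesssim\sqrt r$. If $B$ is symmetric with $\|B\|_\op\lesssim1$, then Lemma~\ref{bg:cov}(i) gives $\|X_1\T BX_1-\tr(B\Sigma)\|_4\lesssim\sqrt r$. In particular,
\[
\|Q_1-\tau\|_4\lesssim\sqrt r,\qquad \E[\xi_1^2X_1\T BX_1]=\lambda\tr(B\Sigma)+O(\sqrt r).
\]
Therefore $\Theta_3=\E[\xi_1^2Q_1^2]-\E[y_1\T\Sigma y_1]=\lambda\tau^2+O(r^{3/2})$.

For $\Theta_4$, consider the first term of $\Psi$ in each of the three pairings. With $h=\E[\xi_1(Q_1-\tau)X_1]$, we have $|h|\le\|\xi_1(Q_1-\tau)\|_2\lesssim\sqrt r$ and $\E[A_1y_1]=h+\lambda\tau u$. Thus
\begin{align*}
\E[y_1\T A_1RA_2y_2]&=h\T Rh=O(r),\\
\E[y_1\T A_2RA_1y_2]&=\E[\xi_1\xi_2N^3]=O(r^{3/2}),\\
\E[y_1\T A_2RA_2y_1]&=\E[\xi_1^2N^2Q_2]+O(r)=\lambda\tau\tr(R\Sigma R\Sigma)+O(r^{3/2}).
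\end{align*}
The subtracted term of $\Psi$ has mean $\E[\xi_1^2Q_1]\,\E[\xi_2^2X_2\T R^2X_2]=\lambda^2\tau\tr(R^2\Sigma)+O(r^{3/2})$ in the first pairing, and mean $\E[\xi_1^2\xi_2^2NN']=O(r)$ in each of the others. Since $\lambda\tr(R^2\Sigma)-\tr(R\Sigma R\Sigma)=\tau$, the total is $-\lambda\tau^2+O(r^{3/2})$. \qed

\section{Gaussian and Bootstrap Approximation}\label{S:GB}

\begin{theorem}\label{thm:GB}
Suppose that Assumption~\ref{A} holds and $r\le n^{4/5}$. Define $\mu\in\R^k$ by $\mu_j=n^{-1/2}\E[\xi_1^2Q_1]+n^{-3/2}(\Theta_3+\Theta_4)$. Then
\[
d\big(\mathcal L(W),\mathcal L(\mu+\zeta)\big)\prec\epsilon
\qquad\text{and}\qquad
d\big(\mathcal L(W^\star\mid X),\mathcal L(\mu+\delta+\zeta)\big)\prec\epsilon .
\]
\end{theorem}

\noindent\textbf{Proof.}
We prove the two statements together. Let $P'$ be $P$ or $P_n$, let $x,x_1,\dots,x_n$ be i.i.d.\ from $P'$, and write $\E'$ and $\|\cdot\|_s'$ for expectations and norms over these draws. Put
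\[
\Sigma'=\E'[xx\T],\qquad H'=\Sigma'-\Sigma,\qquad H=\frac1n\sum_ix_ix_i\T-\Sigma,\qquad H^{(i)}=H-\frac1nx_ix_i\T .
\]
The matrices $H$ and $H^{(i)}$ have the form $H(w)$ with admissible weights, and $H'$ is either $0$ or $H(\mathbf 1)$. The vector $W'=\sqrt n(\bl(\Sigma+H)-\bl(\Sigma'))$ represents $W$ or $W^\star$. In both cases we expand around $\Sigma$, so the sample eigenvectors never have to be analyzed as population quantities.

Let $\eta(x)=\xi(x)x-\Sigma'u$ and $v'=v(H')=R\Sigma'u$. Since $Hu=H'u+\frac1n\sum_i\eta(x_i)$, we have the exact decomposition
\begin{equation}\label{eq:decomp}
W'=n^{-1/2}\sum_ig(x_i)+n^{-3/2}\sum_{i<l}\psi(x_i,x_l)+V,
\end{equation}
where the $j$th entries are
\begin{gather*}
g_j(x)=\ip{u+2v'}{\eta(x)},\qquad \psi_j(x,\tilde x)=2\,\eta(x)\T R\,\eta(\tilde x),\\
V_j=n^{-3/2}\sum_i\eta(x_i)\T R\,\eta(x_i)+\sqrt n\big(\Rem(H)-\Rem(H')\big).
\end{gather*}
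Under $P'$, the functions $g$ and $\psi$ have mean zero in each argument.

\emph{The mean.} From \eqref{eq:decomp},
\begin{equation}\label{eq:exactmean}
\E'W_j'=n^{-1/2}\big(\E'[\xi(x)^2Q(x)]-b(H')\big)+\sqrt n\big(\E'\Rem(H)-\Rem(H')\big).
\end{equation}
Lemma~\ref{bg:MZ}(i) gives $\E'[\xi^2Q]-\E[\xi_1^2Q_1]\prec r/\sqrt n$, and Lemma~\ref{lem:mom} gives $b(H')\prec\rho$. By Lemma~\ref{lem:rem} and \eqref{eq:multi}, the last term of \eqref{eq:exactmean} equals, up to $O_\prec(\epsilon)$,
\[
n^{-3/2}(\Theta_3+\Theta_4)\quad\text{if }P'=P,\qquad n^{-3/2}\big((5-1)\Theta_3+(4-1)\Theta_4\big)\quad\text{if }P'=P_n .
\]
So $\E'W'$ is $\mu+O_\prec(\epsilon)$ in the first case and $\mu+\delta+O_\prec(\epsilon)$ in the second.

\emph{The covariance.} Let $C=\Lambda_k\Gamma\Lambda_k$ and $C'=\E'[gg\T]$, and note that $\lambda_k(C)\ge c_0^3$. If $P'=P$, then $C'=C$. If $P'=P_n$, split $g_j$ into $g_j^0=\xi^2-\E'\xi^2$ and $2\ip{v'}\eta$. The covariance matrix of $g^0$ is $C+O_\prec(n^{-1/2})$, and $\|\ip{v'}{\eta}\|_2'\prec\sqrt\rho$ by Lemma~\ref{lem:mom}. For the cross terms, let $l\le k$ and $\omega(x)=\ip{u_l}x^2$. Then
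\[
\E'[g_l^0\ip{v'}{\eta}]=\ip{v'}{\E'[\omega\xi x]}-\E'[\omega]\,b(H').
\]
The fixed vector $h=\E[\omega(X_1)\xi_1X_1]$ satisfies $|h|\le\|\omega(X_1)\xi_1\|_2\prec1$, and $\E'[\omega\xi x]-h\prec\sqrt\rho$ by Lemma~\ref{bg:MZ}(i). Lemma~\ref{lem:mom}(ii) now bounds the cross term by $O_\prec(n^{-1/2}+\rho)$. Hence $\|C'-C\|_\op\prec\epsilon$.

\emph{The conditions of Lemma~\ref{lem:BE}.} We check these under $P'$, with a factor $K\prec1$ that may depend on the data. Lemma~\ref{lem:mom} gives $\|g\|_6'\prec1$. The $j$th entry of $e_i=\frac1n\sum_{l\ne i}\psi(x_i,x_l)$ is $2\ip{\eta(x_i)}{\tilde v}$, where $\tilde v=v(H^{(i)})-\frac{n-1}nv'$ does not involve $x_i$. So its $L_6$ norm is at most $4\|\xi(x_i)\ip{x_i}{\tilde v}\|_6'\prec\sqrt\rho$, again by Lemma~\ref{lem:mom}(ii).

An entry of $\frac1n\sum_ig(x_i)e_i\T$ has the form $n^{-2}\sum_{i\ne i'}f(x_i,x_{i'})$, where $f(x,\tilde x)=g_l(x)\psi_j(x,\tilde x)$ has mean zero in $\tilde x$. Its mean in $x$ is
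\[
f_1(\tilde x)=2\big\langle R\,\E'[g_l\xi x],\,\eta(\tilde x)\big\rangle,
\]
and $f-f_1$ has mean zero in each argument. By orthogonality, the $L_2$ norm of the entry is at most $n^{-1/2}\|f_1\|_2'+2n^{-1}\|f\|_2'$. We have $\|f\|_2'\prec r$ and, by Lemma~\ref{lem:mom}(i),
\[
\|f_1\|_2'\le c\,\|g_l\xi\|_2'\,\|\Sigma'\|_\op^{1/2}\,\|\E'[\xi^2xx\T]\|_\op^{1/2}\prec1 .
\]
So the entry has $L_2$ norm $O_\prec(\epsilon)$.

Finally, define $V^{(i)}$ by deleting the $i$th summand from $V$ and replacing $H$ with $H^{(i)}$. Since $|\eta|^2\prec r$, Lemma~\ref{lem:incr} gives $\sqrt n\|V-V^{(i)}\|_2'\prec\epsilon$.

\emph{Conclusion.} On the event $\|C'-C\|_\op\le c_0^3/2$, apply Lemma~\ref{lem:BE} to $(C')^{-1/2}(W'-\E'W')$. It shows that the law of $W'$ is within $cK^3\epsilon$ of $N(\E'W',C')$. Off that event, the distance is at most $1\le c\|C'-C\|_\op$. Lemma~\ref{bg:gauss}(iii) and the estimates for the mean and covariance finish the proof. \qed

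\subsection{Lemmas for Gaussian and bootstrap approximation}

In the first lemma, $\epsilon$ is any number with $\epsilon\ge n^{-1/2}$, and $c$ depends only on $k$.

\begin{lemma}\label{lem:BE}
Let $x_1,\dots,x_n$ be i.i.d., and consider a statistic in $\R^k$ of the form
\[
S=n^{-1/2}\sum_ig(x_i)+n^{-3/2}\sum_{i<l}\psi(x_i,x_l)+V .
\]
Assume that $\E g=0$, $\E[gg\T]=I_k$, $\E V=0$, and that $\psi$ is symmetric with mean zero in each argument. Put $g_i=g(x_i)$, $e_i=\frac1n\sum_{l\ne i}\psi(x_i,x_l)$ and $\nu_i=\sqrt n(V-V^{(i)})$, where $V^{(i)}$ is a function of $(x_l)_{l\ne i}$. Suppose that, for some $K\ge1$ and all $i$,
\[
\|g_i\|_6\le K,\qquad\|e_i\|_6\le K\sqrt\epsilon,\qquad\|\nu_i\|_2\le K\epsilon,\qquad\Big\|\frac1n\sum_lg_le_l\T\Big\|_2\le K\epsilon .
\]
Then $d(\mathcal L(S),N(0,I_k))\le cK^3\epsilon$.
\end{lemma}

\noindent\textbf{Proof.}
Let $G\sim N(0,I_k)$, and abbreviate $d(Y)=d(\mathcal L(Y),\mathcal L(G))$. Let $t\in[2K\epsilon,1/2]$ be chosen later, and put $D=d(S)+t$. If there is no such $t$, the result is trivial. For a convex set $A$, the set of points within distance $s$ of $\partial A$ is a difference of two nested convex sets. So Lemma~\ref{bg:gauss}(i) gives, for any $Y$ and $Y'$,
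\begin{gather}
\P(\dist(Y,\partial A)\le s)\le cs+2d(Y),\label{eq:shell}\\
d(Y')\le3d(Y)+cs+\P(|Y-Y'|>s).\label{eq:pert}
\end{gather}

\emph{Step 1: intermediate points.} The vector $S^{(i)}=S-n^{-1/2}(g_i+e_i+\nu_i)$ is independent of $x_i$. We claim that every vector
\begin{equation}\label{eq:points}
Y=S^{(i)}+n^{-1/2}\big(\theta g_i+\theta'(e_i+\nu_i)\big),\qquad\theta,\theta'\in[0,1],
\end{equation}
satisfies $d(Y)\le cD$. Chebyshev's inequality gives $\P(|e_i+\nu_i|>t\sqrt n)\le4K^2\epsilon^3/t^2\le t$. By \eqref{eq:pert}, the claim therefore holds for $(\theta,\theta')=(1,0)$, and it is enough to prove it for $\theta'=0$. Since $g_i$ is independent of $S^{(i)}$ and $\P(|g_i|\le t\sqrt n)\ge1/2$,
\[
\P(\dist(S^{(i)},\partial A)\le s)\le2\,\P\big(\dist(S^{(i)}+n^{-1/2}g_i,\partial A)\le s+t\big)\le c(s+D).
\]
Condition on $g_i$ and take $s=n^{-1/2}|g_i|$. This shows that $\P(S^{(i)}+\theta n^{-1/2}g_i\in A)$ is within $cD$ of $\P(S^{(i)}\in A)$ for every $\theta\in[0,1]$, which proves the claim.

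\emph{Step 2: the Stein solution.} Let $h$ be the indicator of a convex set $A$. Put $\sigma_s=\sqrt{1-e^{-2s}}$ and $T_sh(x)=\E h(e^{-s}x+\sigma_sG)$, and let $\sigma_{s_0}=t$. The function $f=-\int_{s_0}^\infty(T_sh-\E h(G))\,ds$ solves
\[
\tr\nabla^2f(x)-\ip x{\nabla f(x)}=T_{s_0}h(x)-\E h(G).
\]
For $l\ge1$, we have $\nabla^lT_sh(x)=e^{-ls}\sigma_s^{-l}\E[h(e^{-s}x+\sigma_sG)\mathsf H_l(G)]$, where the Hermite tensor $\mathsf H_l(G)$ has mean zero. Subtracting $h(e^{-s}x)$ inside the expectation gives
\[
|\nabla^lT_sh(x)|\le e^{-ls}\sigma_s^{-l}\,\E\big[|\mathsf H_l(G)|\,1\{\dist(e^{-s}x,\partial A)\le\sigma_s|G|\}\big].
\]
Suppose that $d(Y)\le cD$, and let $s\ge s_0$ and $q\in\{2,4\}$. Using \eqref{eq:shell} when $\sigma_s\le1/2$, and the trivial bound otherwise, we get
\[
\|\nabla^lT_sh(Y)\|_q\le ce^{-ls}\sigma_s^{-l}(\sigma_s+D)^{1/q}\le ce^{-ls}\sigma_s^{-l+1/q}D/t .
\]
Also, for fixed $y$, replacing $Y$ with a standard normal vector changes $\E\nabla^3T_sh(Y+y)$ by at most $ce^{-3s}\sigma_s^{-3}D$, and for a standard normal vector this mean is at most $ce^{-3s}$ in norm. Integrating over $s$, with $e^{-2s}ds=\sigma_s\,d\sigma_s$, yields $\sup|\nabla f|\le c$, $\sup|\nabla^3f|\le c/t$, and
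\begin{equation}\label{eq:stein}
\|\nabla^2f(Y)\|_4\le\frac{cD}t,\qquad\|\nabla^3f(Y)\|_2\le\frac{cD}{t^{3/2}},\qquad\sup_y|\E\nabla^3f(Y+y)|\le\frac{cD}t .
\end{equation}

\emph{Step 3: the Stein identity.} Write $\approx$ for equality up to $cK^3\epsilon D/t$. The Efron--Stein inequality gives $\|V\|_2\le K\epsilon$, so $\E\ip V{\nabla f(S)}\approx0$. Next, $S-V=n^{-1/2}\sum_i(g_i+e_i/2)$, and the $i$th summand has mean zero given $(x_l)_{l\ne i}$. Subtracting $\nabla f(S^{(i)})$ in the $i$th term gives
\[
\E\ip S{\nabla f(S)}\approx\frac1n\sum_i\int_0^1\E\big[(g_i+e_i/2)\T J_i(\theta)(g_i+e_i+\nu_i)\big]\,d\theta,
\]
where $J_i(\theta)=\nabla^2f(S^{(i)}+\theta n^{-1/2}(g_i+e_i+\nu_i))$. By H\"older's inequality and the first bound in \eqref{eq:stein}, the terms containing $\nu_i$, and the term that is quadratic in $e_i$, are $\approx0$.

For the remaining terms, let $Y$ and $Y'$ be two vectors of the form \eqref{eq:points}, with the same $i$, whose coefficients of $g_i$ differ by $\alpha$. For any random matrix $B$, integration along the segment joining them gives
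\begin{equation}\label{eq:move}
\big|\E\ip{\nabla^2f(Y)-\nabla^2f(Y')}B\big|\le c\,\epsilon\Big(\frac D{t^{3/2}}\big\|(|\alpha||g_i|+|e_i|)B\big\|_2+\frac{K\epsilon}t\|B\|_2\Big).
\end{equation}
The right side is $\approx0$ when $B=g_ie_i\T$. It is also $\approx0$ when $\alpha=0$ and $B\in\{g_ig_i\T,I_k\}$.

In the terms that involve one $g_i$ and one $e_i$, we may therefore replace $J_i(\theta)$ with $\nabla^2f(S)$. The average of these terms over $i$ is then at most $c\|\nabla^2f(S)\|_2K\epsilon\approx0$.

For $B\in\{g_ig_i\T,I_k\}$, we have
\[
\E\ip{J_i(\theta)}B\approx\E\ip{\nabla^2f(S^{(i)}+\theta n^{-1/2}g_i)}B\approx\E\ip{\nabla^2f(S^{(i)})}B=\E\tr\nabla^2f(S^{(i)}).
\]
The first step is \eqref{eq:move}. The second follows by conditioning on $x_i$ and using the last bound in \eqref{eq:stein}. Since $J_i(1)=\nabla^2f(S)$, we conclude that $\E\ip{J_i(\theta)}{g_ig_i\T}\approx\E\tr\nabla^2f(S)$.

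Altogether, $\E T_{s_0}h(S)\approx\E h(G)$. Lemma~\ref{bg:gauss}(ii) now gives
\[
d(S)\le c_1K^3\epsilon\,(d(S)+t)/t+c_1t
\]
for some $c_1\ge1$ depending only on $k$. Take $t=2c_1K^3\epsilon$ and solve for $d(S)$. If this value of $t$ exceeds $1/2$, the result is trivial. \qed

\medskip
From now on, $\epsilon$ is again given by \eqref{eq:eps}.

\begin{lemma}\label{lem:incr}
Suppose that Assumption~\ref{A} holds and $r\le n^{4/5}$. Let $w$ be admissible, and let $0\le t\prec1$ be such that $(w,t)$ is independent of the data. Given $(X,w,t)$, draw $x$ from $P'\in\{P,P_n\}$, and let $\E'$ denote expectation over $x$. With $H=H(w)$, the variable $I=n|\Rem(H+txx\T/n)-\Rem(H)|$ satisfies
\[
(\E'I^2)^{1/2}\prec\epsilon\qquad\text{and}\qquad I\prec n^{2/5}\epsilon .
\]
\end{lemma}

\noindent\textbf{Proof.}
Apply Lemma~\ref{lem:pert}(ii) to the vector $\sqrt{t/n}\,x$. This gives
\[
I\le ct\Big(|\xi(x)\ip xz|+\ip xz^2+\ip xv^2+\frac tn\xi(x)^2|x|^2+|x|^2\Big(\|H\|_\op+\frac{t|x|^2}n\Big)^{20}\Big),
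\]
where $z=z(H)$ does not involve $x$. By Lemma~\ref{lem:mom}, $z\prec\rho$ and the last three terms are $\prec\epsilon$. The first two terms are $\prec\sqrt r\rho+r\rho^2\le cn^{2/5}\epsilon$, which proves the second claim.

For the first claim, Lemma~\ref{lem:mom}(i) gives
\[
\E'[\xi(x)^2\ip xz^2]\le\|\E'[\xi^2xx\T]\|_\op|z|^2\prec\rho^2 .
\]
By H\"older's inequality with weight $\ip xz^2$,
\[
\E'\ip xz^4\le|z|^2\,\E'[|x|^2\ip xz^2]\le|z|^4\,\|\E'[xx\T]\|_\op^{7/8}(\E'|x|^{18})^{1/8}\prec\rho^4r^{9/8}\le(n^{9/20}\rho^2)^2 .
\]
Both bounds are at most $\epsilon^2$. \qed

\begin{lemma}\label{lem:rem}
Suppose that Assumption~\ref{A} holds and $r\le n^{4/5}$. If $w$ is admissible and $\ol w=1$, then
\[
\sqrt n\,\Rem(H(w))=n^{-3/2}\Big(\ol{w^3}\,\Theta_3+\big(\ol{w^2}\big)^2\Theta_4\Big)+O_\prec(\epsilon).
\]
\end{lemma}

\noindent\textbf{Proof.}
Put $F=\Rem(H(w))$. Lemma~\ref{lem:mom} gives $|a||v|^2\prec\rho/\sqrt n$ and $\|H\|_\op^5\prec n^{1/20}\rho^{5/2}\le n^{-1/20}\rho^2$. Also, $\rho^3\le n^{-1/5}\rho^2$. By Lemma~\ref{lem:mean}, the asserted expansion therefore holds for $\sqrt n\,\E[F\mid w]$.

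It remains to bound $F-\E[F\mid w]$. Let $\E_i$ denote expectation given $(w,X_1,\dots,X_i)$, and let $F^{(i)}$ be the value of $F$ after $w_i$ is set to zero. The martingale differences of $F$ are $d_i=(\E_i-\E_{i-1})(F-F^{(i)})$. Apply Lemma~\ref{lem:incr} with the modified weights, $t=w_i$, and $x=X_i$, which is a draw from $P$ independent of the modified matrix. It gives $\E_{i-1}d_i^2\prec\epsilon^2/n^2$ and $d_i\prec n^{-3/5}\epsilon$. Hence $\sum_i\E_{i-1}d_i^2\prec\epsilon^2/n$ and $\max_i|d_i|\prec n^{-1/2}\epsilon$. Lemma~\ref{bg:MZ}(iii) gives $F-\E[F\mid w]\prec n^{-1/2}\epsilon$. \qed

\section{Proof of Theorems~\ref{thm:upper} and~\ref{thm:exp}}\label{S:upper}
Theorem~\ref{thm:exp} follows from Theorem~\ref{thm:GB} and the triangle inequality, because the Kolmogorov distance is translation invariant and is bounded by $d$.

Theorem~\ref{thm:upper} is trivial when $r>n^{4/5}$. Otherwise, Lemma~\ref{lem:mean} gives $\delta\prec r^2/n^{3/2}$, and so Theorem~\ref{thm:GB} and Lemma~\ref{bg:gauss}(iii) give
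\[
d\big(\mathcal L(W),\mathcal L(W^\star\mid X)\big)\prec\epsilon+r^2/n^{3/2}.
\]
Since $2r/n\le n^{-1/2}+r^2/n^{3/2}$, this is the main assertion. Part (i) is the case $q=1$.

For part (ii), we may assume that $r\le n$ and $15\log n\ge m$. Let $s=\log n$, and let $y$ be a unit vector. As $\E\ip{X_1}y^2\le1$, H\"older's inequality gives
\[
\E[\ip{u_j}{Z_1}^2\ip{X_1}y^2]\le\big(\E[|\ip{u_j}{Z_1}|^{2s}|X_1|^2]\big)^{1/s}\le\beta_{2s}(\beta_2r)^{1/s}\le e\beta_{2s}^2 .
\]
Thus $\kappa\le e\beta_{15\log n}^2$. Take $q=15\log(n)/m$, and use $\P(\Delta_n>e^{m/15}\|\Delta_n\|_q)\le1/n$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{S:lower}
For Gaussian data, $\Gamma=2I_k$, $\kappa\le3$ and $\beta_q\le cq$, so the upper bound follows from Theorem~\ref{thm:upper}. For the lower bound, take $j=1$, and let $F$ and $\hat F$ be the distribution functions of $W_1$ and of $W_1^\star$ given $X$. Then $\Delta_n\ge\|F-\hat F\|_\infty$. By passing to subsequences, it suffices to treat four ranges. The constant $c_1$ is chosen in the first one.

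\medskip\noindent\emph{Range 1: $c_1\sqrt n\le r\le n^{0.77}$.}
Put $\theta=r^2/n^{3/2}$. Proposition~\ref{prop:MP} gives $\delta_1\asymp\theta$, so Theorem~\ref{thm:exp} gives $\E\Delta_n\ge c'\min\{1,\theta\}-c\epsilon$, with $c,c'>0$ free of $c_1$. In this range,
\[
\epsilon\le(c_1^{-2}+c_1^{-1}+n^{-1/20})\theta\qquad\text{and}\qquad\epsilon\le3n^{-1/100}.
\]
The lower bound follows if $c_1$ is large enough. If $\theta\to\infty$, then Theorem~\ref{thm:exp} also shows that $\Delta_n\to1$ in probability.

\medskip\noindent\emph{Range 2: $r\le c_1\sqrt n$.}
We use Le Cam's two-point method. For a constant $h>0$, let $\tilde\Sigma=\Sigma+hn^{-1/2}u_1u_1\T$, and let $\tilde\P$ and $\tilde F$ be the corresponding versions of $\P$ and $F$. Once $n\ge h^2$, the rescaled matrix $\tilde\Sigma$ satisfies Assumption~\ref{A} with $c_0/2$ in place of $c_0$, and its effective rank is at most $r$. So there is a constant $c_2$, free of $h$, with the following two properties.

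First, by Theorem~\ref{thm:GB}, $F$ and $\tilde F$ are within $c_2/\sqrt n$ of normal distribution functions with variances $2$ and $2(1+h/\sqrt n)^2$. Second, by Theorem~\ref{thm:upper} and Markov's inequality, $\tilde\P(\|\hat F-\tilde F\|_\infty\le c_2/\sqrt n)\ge1/2$.

Whatever their means, the two normal laws are at Kolmogorov distance at least $c_3h/\sqrt n$, for an absolute $c_3>0$. To see this, compare their masses on the interval of length 2 centered at the first mean. Fix $h=(3c_2+1)/c_3$. Then the event $\mathcal E=\{\|\hat F-F\|_\infty\ge n^{-1/2}\}$ satisfies $\tilde\P(\mathcal E)\ge1/2$. By the Cauchy--Schwarz inequality, for large $n$,
\[
\tfrac14\le\P(\mathcal E)\,\E\big[(d\tilde\P/d\P)^2\big]=\P(\mathcal E)(1-h^2/n)^{-n/2}\le\P(\mathcal E)\,e^{h^2}.
\]
Hence $\E\Delta_n\gtrsim n^{-1/2}$.

\medskip\noindent\emph{Range 3: $r\ge n^{0.77}$ and $\rho\to0$.}
Put $M=\rho^{-1/20}$. Consider fixed weights $\omega\in[0,2M]^n$ with $\ol\omega=1$ and $\ol{\omega^4}\le20$, and let $T(\omega)=\lambda_1(\Sigma+H(\omega))$. We claim that, uniformly in $\omega$,
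\begin{equation}\label{eq:T}
\E\Big|T(\omega)-1-\ol{\omega^2}\,\frac\tau n-\Big(\ol{\omega^3}-\big(\ol{\omega^2}\big)^2\Big)\frac{\tau^2}{n^2}\Big|=o(\rho^2).
\end{equation}
The function $\omega\mapsto\E\|\sum_i\omega_iA_i\|_\op^5$ is convex, so its maximum over $[0,2M]^n$ is attained at a vertex. By Jensen's inequality, it is attained at $2M\mathbf 1$. Lemma~\ref{bg:cov}(iii) therefore gives $\E\|H(\omega)\|_\op^5\le cM^5\rho^{5/2}=o(\rho^2)$. Lemma~\ref{bg:MZ}(i) gives $\E[|a||v|^2]\le c\rho/\sqrt n=o(\rho^2)$. In addition, $\E a=0$ and $\E b=\ol{\omega^2}\,\tau/n$. By Lemma~\ref{lem:mean} and Proposition~\ref{prop:MP}, the expansion \eqref{eq:T} thus holds with $\E T(\omega)$ in place of $T(\omega)$.

As a function of $(Z_1,\dots,Z_n)$, the variable $\sqrt{T(\omega)}$ is Lipschitz with constant $\sqrt{2M/n}$. The Gaussian Poincar\'e inequality gives $\operatorname{var}T(\omega)\le8M\,\E T(\omega)/n$. This is $o(\rho^4)$, because $\rho\ge n^{-0.23}$. So \eqref{eq:T} is proved.

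Now let $w$ be the bootstrap counts, and let $\tilde w_i=w_i\wedge M$. For $s\le3$, we have $\E[w_i^s-\tilde w_i^s]\le M^{-60}\E w_i^{63}=O(\rho^3)$. Let $\alpha$ be the average of the $\tilde w_i$, and put $\omega=\tilde w/\alpha$. By \eqref{eq:multi}, with probability tending to one, $\omega$ meets the conditions for \eqref{eq:T}. Moreover,
\[
\alpha=1-O_\P(\rho^3),\qquad\ol{\omega^2}=2+o_\P(\rho),\qquad\ol{\omega^3}=5+o_\P(1).
\]
Reducing the weights cannot increase the largest eigenvalue. Applying \eqref{eq:T} to $\mathbf 1$ and to $\omega$ therefore gives
\[
\lambda_1(\hat\Sigma)=1+\frac\tau n+o_\P(\rho^2),\qquad
\lambda_1(\hat\Sigma^\star)\ge\alpha T(\omega)=1+\frac{2\tau}n+\frac{\tau^2}{n^2}+o_\P(\rho^2).
\]
Since $\tau\asymp r$, the point $t=\sqrt n(\tau/n+\tau^2/(2n^2))$ satisfies $F(t)\to1$ and $\E\hat F(t)\to0$. Hence $\E\Delta_n\to1$.

\medskip\noindent\emph{Range 4: $\rho$ is bounded away from zero.}
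Lemma~\ref{bg:cov}(iii) gives $\lambda_1(\hat\Sigma)=O_\P(\rho)$. Let $i_*$ be the first index at which the bootstrap count is largest. Then $w_{i_*}\to\infty$ in probability. Since $i_*$ is independent of the data and $\operatorname{var}|X_1|^2\le2r$, we also have $|X_{i_*}|^2/r\to1$ in probability. It follows from $\lambda_1(\hat\Sigma^\star)\ge w_{i_*}|X_{i_*}|^2/n$ that $W_1^\star/(\sqrt n\rho)\to\infty$ in probability, whereas $W_1/(\sqrt n\rho)=O_\P(1)$. Again $\E\Delta_n\to1$. \qed

\section{Proof of Technical Lemmas}\label{S:tech}

\begin{lemma}\label{lem:pert}
Suppose that Assumption~\ref{A}(b) holds. Let $H$ be symmetric, and write $a,b,v$ for their values at $H$.
\begin{enumerate}
\item[(i)] $|\Rem(H)-v\T Hv-\Psi(H,H,H,H)|\le c(|a||v|^2+\|H\|_\op^5)$.
\item[(ii)] There is a vector $z=z(H)$ with $|z|\le c(|Hv|+|v|^2+|a||v|)$ such that, for all $x\in\R^p$,
\[
|\Rem(H+xx\T)-\Rem(H)|\le c\Big(|\xi(x)\ip xz|+\ip xz^2+\ip xv^2+\xi(x)^2|x|^2+|x|^2(\|H\|_\op+|x|^2)^{20}\Big).
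\]
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
(i) Note that $\Psi(H,H,H,H)=v\T HRHv-b|v|^2$. If $\|H\|_\op>c_0/4$, then each term on the left is at most $c\|H\|_\op^5$, and we set $z=0$.

Otherwise, let $\vartheta=\lambda_j(\Sigma+H)-\lambda$ and $B=H-\vartheta I$. Weyl's inequality gives $\|B\|_\op\le2\|H\|_\op\le c_0/2$, so $\|RB\|_\op\le1/2$. The corresponding unit eigenvector $\hat u$ satisfies $(\lambda I-\Sigma)\hat u=B\hat u$, and so it is not orthogonal to $u$. Write $\hat u=(u+s)/\sqrt{1+|s|^2}$ with $s\perp u$. The eigenvalue equation becomes
\[
\vartheta=a+u\T Hs,\qquad s=v+RBs .
\]
Thus $s=\sum_{l\ge0}(RB)^lv$, $|s|\le2|v|$, and
\[
\Rem(H)=v\T Bs=v\T Bv+v\T BRBv+O(\|H\|_\op^5).
\]
Substitute $\vartheta=a+b+O(\|H\|_\op^3)$ in the first term on the right, and $\vartheta=a+O(\|H\|_\op^2)$ in the second. This proves (i).

(ii) When $\|H\|_\op\le c_0/4$, set $z=\hat u-u-v$. We have $|\hat u-u-s|\le|s|^2$ and $|s-v|\le2|RBv|\le c(|Hv|+|\vartheta||v|)$. Together with $|\vartheta|\le|a|+c|v|$, this gives the bound on $|z|$.

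Write $\xi=\xi(x)$. Adding $xx\T$ to $H$ changes $a+b$ by $\xi^2+2\xi\ip xv+\xi^2Q(x)$, and it changes the eigenvalue by at most $|x|^2$. So the left side is always at most $c|x|^2(1+\|H\|_\op+|x|^2)$. This settles the case $\|H\|_\op+|x|^2>c_0/4$.

In the opposite case, for $\theta\in[0,1]$, the $j$th eigenvalue of $\Sigma+H+\theta xx\T$ is at distance at least $c_0/2$ from the others. Let $\hat u_\theta$ be its smoothly varying unit eigenvector, and let $R_\theta$ be the analogue of $R$ for this matrix. The eigenvalue has derivative $\ip x{\hat u_\theta}^2$, and
\[
\frac d{d\theta}\ip x{\hat u_\theta}=(x\T R_\theta x)\ip x{\hat u_\theta},\qquad|x\T R_\theta x|\le2|x|^2/c_0 .
\]
Hence the eigenvalue changes by $\ip x{\hat u}^2(1+O(|x|^2))$. The result now follows from
\[
\ip x{\hat u}^2=\xi^2+2\xi\ip xv+2\xi\ip xz+\ip x{v+z}^2 .\tag*{\qed}
\]

\begin{lemma}\label{lem:mom}
Suppose that Assumption~\ref{A} holds and $r\le n^{4/5}$. Let $w$ be admissible, let $H=H(w)$, and let $X_0\sim P$ be independent of $(X,w)$.
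\begin{enumerate}
\item[(i)] $\|H\|_\op\prec n^{1/100}\sqrt\rho\le n^{-9/100}$. Also, $S_w=\frac1n\sum_iw_i^2\xi_i^2X_iX_i\T$ satisfies $\|S_w\|_\op\prec1$.
\item[(ii)] $a\prec n^{-1/2}$ and $v\prec\sqrt\rho$. Also, $\ip hv\prec n^{-1/2}|h|$ for fixed $h\in\R^p$, and $\ip{X_i}v\prec\sqrt\rho$ for $0\le i\le n$.
\item[(iii)] $Hv\prec\rho$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
All background inequalities are applied conditionally on $w$. We have
\[
H=\frac1n\sum_iw_iA_i+(\ol w-1)\Sigma,\qquad v=\frac1n\sum_iw_iy_i .
\]
Since $\ol w-1\prec n^{-1/2}\le\sqrt\rho$, the term $(\ol w-1)\Sigma$ is within the stated bounds for $\|H\|_\op$, $a$ and $Hv$, and we omit it.

(i) Apply Lemma~\ref{bg:cov}(ii) to $Y_i=\sqrt{w_i/n}\,X_i$, and then to $Y_i=w_i\xi_iX_i/\sqrt n$. The respective values of $\sigma^2$ are at most $\ol w$ and $\kappa\,\ol{w^2}$. In both cases, $(\log n)\max_i|Y_i|^2\prec n^{1/50}\rho\le1$.

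(ii) The first two bounds follow from Lemma~\ref{bg:MZ}(i). The same lemma gives the third, because
\[
\frac1{n^2}\sum_lw_l^2\ip h{y_l}^2\le\frac cn\|S_w\|_\op|h|^2 .
\]
For the fourth, condition on $X_i$ and use this argument with $h=X_i$ for the summands $l\ne i$. When $i\ge1$, the remaining summand is $w_i\xi_iQ_i/n\prec\rho$.

(iii) Split $n^{-2}\sum_{i,l}w_iw_lA_iy_l$ into its diagonal and off-diagonal parts. We have $|\E[A_1y_1]|=|\E[\xi_1Q_1X_1]|\le\|\xi_1Q_1\|_2\prec r$, and $A_1y_1\prec r^{3/2}$. By Lemma~\ref{bg:MZ}(i), the diagonal part is therefore $\prec\rho+\rho^{3/2}$. For the off-diagonal part, let primes refer to an independent copy of the sample. Then
\[
\sum_{i\ne l}w_i^2w_l^2|A_iy_l'|^2\le cn\|S_w'\|_\op\sum_iw_i^2|X_i|^4+2\sum_{i,l}w_i^2w_l^2|y_l'|^2\prec n^2r^2 .
\]
Lemma~\ref{bg:MZ}(ii) shows that this part is $\prec\rho$. \qed

\begin{lemma}\label{lem:mean}
Suppose that Assumption~\ref{A} holds. There is a number $\Xi\prec r^3$ such that, for all fixed weights with $\ol w=1$, the matrix $H=H(w)$ satisfies
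\[
\Big|\E\Rem(H)-n^{-2}\Big(\ol{w^3}\,\Theta_3+\big(\ol{w^2}\big)^2\Theta_4\Big)\Big|\le c\,\E\big[|a||v|^2+\|H\|_\op^5\big]+\ol{w^4}\,\Xi/n^3 .
\]
If $r\le n^{4/5}$, then $\Theta_3\prec r^2$ and $\Theta_4\prec r^2$.
\end{lemma}

\noindent\textbf{Proof.}
Expand $H=\frac1n\sum_iw_iA_i$ in the cubic and quartic terms of Lemma~\ref{lem:pert}(i). A product in which some index occurs exactly once has mean zero. With $\Theta_4'=\E\Psi(A_1,A_1,A_1,A_1)$, this leaves
\[
\E[v\T Hv]=n^{-2}\,\ol{w^3}\,\Theta_3,\qquad
\E\Psi(H,H,H,H)=n^{-2}\big(\ol{w^2}\big)^2\Theta_4+n^{-3}\,\ol{w^4}\,(\Theta_4'-\Theta_4).
\]
Since $A_iu\prec\sqrt r$ and $\|A_i\|_\op\prec r$, we have $\Theta_3\prec r^2$ and $\Xi:=|\Theta_4'-\Theta_4|\prec r^3$. Finally, take $w=\mathbf 1$ and $r\le n^{4/5}$. Lemma~\ref{lem:mom} gives $|\Psi(H,H,H,H)|\le c|Hv|^2+|v|^4\prec\rho^2$, and so the last display implies $\Theta_4\prec r^2$. \qed

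\section{Background Results}\label{S:back}

\begin{lemma}\label{bg:MZ}
The following hold for $q\ge2$, with an absolute constant $c$.
\begin{enumerate}
\item[(i)] For independent centered vectors $Y_i$ in a Euclidean space,
\[
\Big\|\sum_iY_i\Big\|_q\le c\sqrt q\,\Big\|\Big(\sum_i|Y_i|^2\Big)^{1/2}\Big\|_q .
\]
\item[(ii)] If the vector-valued kernels $h_{il}$ have mean zero in each argument, and $(X_l')$ is an independent copy of $(X_l)$, then
\[
\Big\|\sum_{i\ne l}h_{il}(X_i,X_l)\Big\|_q\le cq\,\Big\|\Big(\sum_{i\ne l}|h_{il}(X_i,X_l')|^2\Big)^{1/2}\Big\|_q .
\]
\item[(iii)] For real martingale differences $d_i$,
\[
\Big\|\sum_id_i\Big\|_q\le cq\Big(\Big\|\Big(\sum_i\E_{i-1}d_i^2\Big)^{1/2}\Big\|_q+\big\|\max_i|d_i|\big\|_q\Big).
\]
\end{enumerate}
\end{lemma}
Part (i) is the Marcinkiewicz--Zygmund inequality. Part (ii) follows from the decoupling inequality \cite[Theorem~3.1.1]{dG99} and two applications of (i). Part (iii) is the Burkholder--Rosenthal inequality; see \cite[Theorem~4.1]{Pin94}.

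\begin{lemma}\label{bg:cov}
\begin{enumerate}
\item[(i)] {\rm\cite[Lemma~B.26]{BS10}} If $Z$ has independent standardized entries with eighth moments at most $\nu$, then $\|Z\T BZ-\tr B\|_4\le c(\nu)\sqrt{\tr(BB\T)}$.
\item[(ii)] Let $Y_1,\dots,Y_n$ be independent random vectors, and let $q\ge1$. Put $L=q+\log n$, $M=\|\max_i|Y_i|\|_{2q}$ and $\sigma^2=\|\sum_i\E[Y_iY_i\T]\|_\op$. Then, for an absolute constant $c$,
\[
\Big\|\,\Big\|\sum_i\big(Y_iY_i\T-\E[Y_iY_i\T]\big)\Big\|_\op\Big\|_q\le c\big(\sqrt L\,M\sigma+LM^2\big).
\]
\item[(iii)] {\rm\cite{KL17}} For Gaussian data with $\lambda_1=1$, we have $(\E\|\hat\Sigma-\Sigma\|_\op^5)^{1/5}\le c(\sqrt\rho+\rho)$.
\end{enumerate}
\end{lemma}
Part (ii) is a standard consequence of Rudelson's inequality \cite{Rud99,Oli10}. For fixed vectors $h_1,\dots,h_n$ and independent random signs $s_i$, that inequality, applied in the span of the $h_i$, bounds the $L_q$ norm of $\|\sum_is_ih_ih_i\T\|_\op$ by $c\sqrt L\max_i|h_i|\,\|\sum_ih_ih_i\T\|_\op^{1/2}$. After symmetrization, the left side $D$ of (ii) therefore satisfies $D\le c\sqrt LM\sqrt{\sigma^2+D}$.

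\begin{lemma}\label{bg:gauss}
Let $G\sim N(0,I_k)$, and let $c$ depend only on $k$.
\begin{enumerate}
\item[(i)] {\rm\cite{Ball93,Got91}} For convex $A$ and $s>0$, we have $\P(\dist(G,\partial A)\le s)\le cs$.
\item[(ii)] {\rm\cite{Got91}, \cite[Lemma~2.2]{SY19}} If $Y$ is independent of $G$ and $0<t\le1/2$, then
\[
d(\mathcal L(Y),\mathcal L(G))\le c\,d\big(\mathcal L(\sqrt{1-t^2}\,Y+tG),\mathcal L(G)\big)+ct .
\]
\item[(iii)] If $\lambda_k(C)\ge\ell>0$, then, by Pinsker's inequality, the total variation distance between $N(\mu,C)$ and $N(\mu',C')$ is at most $c\big(\ell^{-1/2}|\mu-\mu'|+\ell^{-1}\|C-C'\|_\op\big)$.
\end{enumerate}
\end{lemma}

\end{document}
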